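\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\cten}{\mathbin{\widehat\otimes}}

\begin{document}

\title[The Hanna Neumann conjecture for Demushkin groups]{A short proof of the Hanna Neumann conjecture for Demushkin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jaikin-Zapirain and Shusterman that
\begin{equation*}
\sum_{\substack{g \in U \backslash G/W \\ U \cap gWg^{-1} \neq 1}} \big(d(U \cap gWg^{-1}) - 1\big) \leq \big(d(U)-1\big)\big(d(W)-1\big)
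\end{equation*}
for nontrivial finitely generated closed subgroups $U,W$ of a nonsolvable Demushkin group $G$, and that the sum has finitely many terms. The proof maximizes the number of relations minus the number of generators over the submodules of a module. It does not use homological gradients, the Atiyah conjecture, Howson's theorem, or the case of free pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}

In a free group, two finitely generated subgroups have a finitely generated intersection. This is Howson's theorem \cite{Hows}. The sharp bound on the rank of the intersection was predicted by Hanna Neumann \cite{Nh}, and a stronger form, with a sum over double cosets, by Walter Neumann \cite{Nw}. Friedman \cite{F} and Mineyev \cite{M} proved the stronger form independently.

For free pro-$p$ groups, the analog of Howson's theorem is due to Lubotzky \cite{Lub}, and the strengthened inequality to Jaikin-Zapirain \cite{J}. The next case to consider is that of a Demushkin group, namely a finitely generated pro-$p$ group $G$ with $\dim H^2(G,\F_p) = 1$ whose cup product on $H^1(G,\F_p)$ is non-degenerate. The pro-$p$ completions of closed orientable surface groups of positive genus are examples. Shusterman and Zalesskii \cite{ShZ} extended Howson's theorem to Demushkin groups, and Jaikin-Zapirain and Shusterman \cite[Theorem 1.1]{JS} then obtained the following result. Here $d(K)$ is the minimal number of topological generators of $K$.

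\begin{theorem} \label{Main}
Let $U$ and $W$ be nontrivial, closed, topologically finitely generated subgroups of a nonsolvable Demushkin group $G$. Then the set
\begin{equation}
S = \{ g \in U \backslash G / W \ | \ U \cap gWg^{-1} \neq 1 \}
\end{equation}
is finite, and
\begin{equation} \label{HN}
\sum_{g \in S} \big( d(U \cap gWg^{-1}) - 1 \big) \leq \big(d(U)-1\big)\big(d(W)-1\big).
\end{equation}
\end{theorem}

The proof in \cite{JS} rests on the relation gradient, an analog of the first $L^2$-Betti number, defined by a limit over open subgroups. It has to be shown that this limit is an integer. For that purpose the Atiyah conjecture is established for Demushkin groups, using their classification and the Atiyah conjecture for $p$-adic analytic groups. The proof also requires Howson's theorem from \cite{ShZ}, and a separate reduction of the finiteness of $S$ to the free pro-$p$ case. Related methods have since been applied to surface groups \cite{AJ} and to retracts of Demushkin groups \cite{So}.

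Our aim is to prove Theorem \ref{Main} without any of these ingredients. We replace the gradient by an invariant that is integral by definition, the \emph{maximum excess}
\begin{equation}
e(M) = \sup_{K} \big( \dim H_1(G,K) - \dim H_0(G,K) \big),
\end{equation}
where $K$ runs over the finitely generated submodules of a profinite $\F_p \llb G \rrb$-module $M$. Inequality \eqref{HN} comes from applying the following to the permutation modules on $G/U$ and $G/W$.

\begin{theorem} \label{Submult}
Let $G$ be a nonsolvable Demushkin group, let $M$ be a finitely presented $\F_p \llb G \rrb$-module with $M^G = 0$, and let $B$ be a profinite $\F_p \llb G \rrb$-module with $e(B) < \infty$. Then $e(M)$ is finite, and
\begin{equation}
e(M \cten_{\F_p} B) \leq e(M) \, e(B).
\end{equation}
\end{theorem}

Two observations drive the proof. If a submodule $K$ attains the supremum $e(M)$, then $e(M/K) = 0$. And the vanishing of $e$ is preserved by tensoring with an arbitrary module. Thus $M/K$ contributes nothing to the maximum excess of a tensor product, and Theorem \ref{Submult} follows by a short induction. The finiteness of $S$, together with Howson's theorem, is derived from the same invariant. Apart from basic facts on pro-$p$ groups and their homology, we use only the three classical properties of Demushkin groups listed in Section \ref{DemSec}.

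Several of the ideas have earlier sources. The invariant $e$ is modeled on, and named after, Friedman's maximum excess of a sheaf on a graph \cite{F}, and dividing by a maximizing subobject is familiar from Harder--Narasimhan filtrations. The formulation of \eqref{HN} as submultiplicativity for permutation modules comes from \cite{J, JS}. So do the counting of jumps along a chain of open submodules \cite[Proposition 7.3]{JS}, and the use of finite quotients that detect first homology \cite[Lemma 7.1, Proposition 7.2]{JS}. Lemma \ref{H2H1} is a standard kind of argument with modules over $\F_p \llb t \rrb$; compare \cite{HS}. For a much deeper use of the free-by-$\Z_p$ structure on which it relies, see \cite{JSo}.

\section{Preliminaries}

\subsection{Homology} \label{HomSec}

Let $G$ be a pro-$p$ group, let $\Lambda = \F_p \llb G \rrb$, and let $I$ be the augmentation ideal of this local ring. Modules are profinite left $\Lambda$-modules unless stated otherwise, and subgroups, submodules and ideals are closed. Dimensions are over $\F_p$, and take the value $\infty$ for infinite spaces. The symbol $\cten$ denotes the completed tensor product over $\F_p$ with the diagonal action. It is exact and commutes with inverse limits. Our reference for this subsection is \cite[Chapters 5--7]{RZ}.

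We write
\begin{equation}
h_i(M) = \dim H_i(G,M).
\end{equation}
By Nakayama's lemma, $h_0(M)$ is the minimal number of generators of $M$. The module $M$ is finitely presented when both $h_0(M)$ and $h_1(M)$ are finite. A finite module has a filtration with factors $\F_p$. If $G$ is finitely generated, it follows that $h_1$ is finite on finite modules, and hence that open submodules of finitely generated modules are finitely generated.

Homology commutes with inverse limits, both of modules and of groups. We use this together with the remark that a finite subspace of a directed inverse limit of vector spaces maps injectively to all sufficiently late terms.

For a proper left ideal $J$ of $\Lambda$ we have $J \subseteq I$, so the long exact sequence gives
\begin{equation} \label{Cyclic}
h_0(\Lambda/J) = 1, \qquad h_1(\Lambda/J) = \dim J/IJ.
\end{equation}
The last number is positive if $J \neq 0$.

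For a subgroup $H$ of $G$, Shapiro's lemma identifies $H_i(G, \F_p \llb G/H \rrb)$ with $H_i(H,\F_p)$. In particular,
\begin{equation} \label{Shapiro}
h_0\big(\F_p \llb G/H \rrb\big) = 1, \qquad h_1\big(\F_p \llb G/H \rrb\big) = d(H).
\end{equation}
Finally, suppose that $G$ acts continuously on a profinite space $X$, and that $H_1, \dots, H_r$ are the stabilizers of points in distinct orbits. These orbits are closed and disjoint, so there is an embedding of modules
\begin{equation} \label{Orbits}
\bigoplus_{i=1}^r \F_p \llb G/H_i \rrb \hookrightarrow \F_p \llb X \rrb.
\end{equation}

\subsection{Demushkin groups} \label{DemSec}

An infinite Demushkin group $G$ has the following properties; see \cite[Chapter I, \S 4.5 and its Exercises 5, 6]{Ser} and \cite[\S 3.7]{NSW}.

\begin{enumerate}
\item[(D1)] (Poincar\'e duality) The cohomological dimension of $G$ is $2$, and there is a natural isomorphism $H_2(G,M) \cong M^G$. This is usually stated for finite $M$, and extends to all modules by taking inverse limits.
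\item[(D2)] An open subgroup $V$ of $G$ is a Demushkin group, with
\begin{equation*}
d(V) - 2 = [G:V] \big( d(G) - 2 \big).
\end{equation*}
\item[(D3)] Subgroups of infinite index in $G$ are free pro-$p$.
\end{enumerate}

Now let $G$ be a nonsolvable Demushkin group, so that $G$ is infinite and $d(G) \geq 2$. As $G$ has a single defining relation, it has a normal subgroup $N$ with $G/N \cong \Z_p$, and $N$ is free by (D3). In fact
\begin{equation} \label{Three}
d(G) \geq 3.
\end{equation}
Otherwise, by (D2), all open subgroups and hence all subgroups of $G$ would be $2$-generated, making $N$ procyclic and $G$ solvable.

\begin{lem} \label{H2H1}
Every module $Q$ over a nonsolvable Demushkin group satisfies $h_2(Q) \leq h_1(Q)$.
\end{lem}

\begin{proof}
With $N$ as above, $X = H_1(N,Q)$ is a module over $\F_p \llb G/N \rrb \cong \F_p \llb t \rrb$. Both $N$ and $G/N$ are free, so the Hochschild--Serre spectral sequence is concentrated in degrees $0$ and $1$ in each direction. It yields
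\begin{equation}
H_2(G,Q) \cong \ker(t \colon X \to X), \qquad X/tX \hookrightarrow H_1(G,Q).
\end{equation}
If $h_1(Q)$ is finite, then $X$ is finitely generated over $\F_p \llb t \rrb$, and is therefore a direct sum of $\dim X/tX$ nonzero cyclic modules. On each of these the kernel of $t$ has dimension at most $1$.
\end{proof}

\section{The maximum excess}

In this section $G$ is an arbitrary pro-$p$ group. We define our invariant and prove its two formal properties.

\begin{defi}
The \emph{excess} of a finitely generated module $K$ is
\begin{equation}
\delta(K) = h_1(K) - h_0(K) \in \Z \cup \{\infty\}.
\end{equation}
The \emph{maximum excess} $e(M)$ of a module $M$ is the supremum of $\delta(K)$ over the finitely generated submodules $K$ of $M$. Such a submodule is \emph{extremal} in $M$ if $\delta(K) = e(M)$.
\end{defi}

Since $\delta(0) = 0$, the maximum excess is a nonnegative integer or $\infty$. When it is finite, an extremal submodule exists. If $M'$ is a submodule of $M$, then clearly $e(M') \leq e(M)$.

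A short exact sequence $0 \to K' \to K \to K'' \to 0$ gives the exact sequence
\begin{equation} \label{LES}
\begin{split}
H_1(G,K') &\xrightarrow{\ \iota\ } H_1(G,K) \to H_1(G,K'') \\
&\to H_0(G,K') \to H_0(G,K) \to H_0(G,K'') \to 0.
\end{split}
\end{equation}
If $K'$ and $K''$ are finitely presented, all the terms are finite, and counting dimensions we get
\begin{equation} \label{Count}
\delta(K) = \delta(K') + \delta(K'') - \dim \ker \iota.
\end{equation}

\begin{lem} \label{Subadd}
If $M'$ is a submodule of $M$, then $e(M) \leq e(M') + e(M/M')$.
\end{lem}

\begin{proof}
We may assume that the right hand side is finite. Let $K$ be a finitely generated submodule of $M$, let $K' = K \cap M'$, and let $K''$ be the image of $K$ in $M/M'$. The module $K''$ is finitely generated, and so it is finitely presented because $e(M/M') < \infty$. By \eqref{LES}, $K'$ is finitely generated, and so it is finitely presented because $e(M') < \infty$. Now \eqref{Count} gives $\delta(K) \leq e(M') + e(M/M')$.
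\end{proof}

\begin{lem} \label{Tensor}
If $e(Q) = 0$, then $e(Q \cten B) = 0$ for every module $B$.
\end{lem}

\begin{proof}
When $B$ is finite, $Q \cten B$ has a finite filtration with factors $Q$, and Lemma \ref{Subadd} applies. In general, write $B = \varprojlim B_j$ with $B_j$ finite. Let $K$ be a finitely generated submodule of $Q \cten B$, and let $K_j$ be its image in $Q \cten B_j$. By the finite case,
\begin{equation}
h_1(K_j) \leq h_0(K_j) \leq h_0(K).
\end{equation}
Since $K = \varprojlim K_j$, the space $H_1(G,K)$ is an inverse limit of spaces of dimension at most $h_0(K)$. Hence $h_1(K) \leq h_0(K)$.
\end{proof}

\section{Extremal submodules}

From now on $G$ is a nonsolvable Demushkin group. We call a module $M$ \emph{admissible} if it is finitely presented and $M^G = 0$. By (D1), the second condition means that $h_2(M) = 0$. For instance, if $U$ is a finitely generated subgroup of infinite index, then $\F_p \llb G/U \rrb$ is admissible, by (D3) and Shapiro's lemma.

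We first check that admissible modules have extremal submodules.

\begin{lem} \label{Bounded}
Let $K$ be a finitely generated submodule of an admissible module $M$. Then $K$ is admissible, and
\begin{equation} \label{Euler}
\delta(M) - \delta(K) = \delta(M/K) - h_2(M/K),
\end{equation}
all the terms being finite. Moreover, $e(M) \leq h_1(M) < \infty$.
\end{lem}

\begin{proof}
Put $Q = M/K$. We have $h_0(Q) \leq h_0(M)$, and by Lemma \ref{H2H1},
\begin{equation}
h_2(Q) \leq h_1(Q) \leq h_1(M) + h_0(K) < \infty.
\end{equation}
As $h_2(M) = 0$, there is an exact sequence
\begin{equation} \label{Kernel}
0 \to H_2(G,M/K) \to H_1(G,K) \to H_1(G,M).
\end{equation}
So $h_1(K)$ is finite, $K$ is admissible, and \eqref{Count} becomes \eqref{Euler}. Finally,
\begin{equation}
\delta(K) = \delta(M) + h_0(Q) - h_1(Q) + h_2(Q) \leq \delta(M) + h_0(M) = h_1(M),
\end{equation}
and $K$ was arbitrary.
\end{proof}

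The next proposition is the main step.

\begin{prop} \label{Key}
Let $K$ be an extremal submodule of an admissible module $M$. Then $h_2(M/K) = 0$ and $e(M/K) = 0$.
\end{prop}

\begin{proof}
Let $L/K$ be a finitely generated submodule of $M/K$. Then $L$ is finitely generated, hence admissible. Applying \eqref{Euler} to $K \subseteq L$ and using the extremality of $K$, we get
\begin{equation} \label{Compare}
\delta(L/K) - h_2(L/K) = \delta(L) - \delta(K) \leq 0.
\end{equation}
If $L/K$ were isomorphic to $\F_p$, the left hand side would be $d(G) - 2$, which is positive by \eqref{Three}. Therefore $(M/K)^G = 0$. By (D1), $h_2$ vanishes on $M/K$ and on all of its submodules. Inequality \eqref{Compare} now says that $\delta(L/K) \leq 0$ for every $L$ as above.
\end{proof}

\begin{cor} \label{Open}
Every admissible module $M$ has an open submodule $M_0$ with $e(M_0) = 0$.
\end{cor}

\begin{proof}
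The open submodules of $M$ are finitely generated, hence admissible. Choose one, $M_0$, with the least maximum excess. Since $H_1(G,M_0)$ is finite, $M_0$ has an open submodule $M'$ for which
\begin{equation}
H_1(G,M_0) \to H_1(G,M_0/M')
\end{equation}
is injective. Let $K$ be extremal in $M'$. Our choice of $M_0$ forces $e(M') = e(M_0)$, so $K$ is also extremal in $M_0$. By Proposition \ref{Key} and \eqref{Kernel}, $H_1(G,K)$ injects into $H_1(G,M_0)$, and thus into $H_1(G,M_0/M')$. But the map $K \to M_0/M'$ is zero. Hence $h_1(K) = 0$, and $e(M_0) = \delta(K) \leq 0$.
\end{proof}

\begin{cor} \label{Perm}
If $U$ is a nontrivial finitely generated subgroup of infinite index in $G$, then $e\big(\F_p \llb G/U \rrb\big) = d(U) - 1$.
\end{cor}

\begin{proof}
Let $K$ be extremal in $A = \F_p \llb G/U \rrb$. The quotient $A/K$ is either zero, or of the form $\Lambda/J$ for a proper left ideal $J$ that contains $u - 1$ for all $u \in U$. Such a $J$ is nonzero, so $\delta(A/K) \geq 0$ in both cases, by \eqref{Cyclic}. From \eqref{Euler} and Proposition \ref{Key} we obtain
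\begin{equation}
e(A) = \delta(K) = \delta(A) - \delta(A/K) \leq \delta(A) \leq e(A),
\end{equation}
and $\delta(A) = d(U) - 1$ by \eqref{Shapiro}.
\end{proof}

\section{Finiteness of $S$}

Here we bound the number of nontrivial intersections. The point is that a module with vanishing maximum excess loses no first homology in passing from a suitable subgroup to the whole group.

\begin{lem} \label{Inject}
Let $x_1, \dots, x_n$ be a minimal generating set of $G$, and let $U = \langle x_1, \dots, x_m \rangle$, where $m \leq n-2$. If $e(Q) = 0$, then
\begin{equation}
\dim H_1(U,Q) \leq \dim H_1(G,Q).
\end{equation}
\end{lem}

\begin{proof}
Since $G$ has one relation and cohomological dimension $2$, the minimal free resolution of the right $\Lambda$-module $\F_p$ has terms $\Lambda, \Lambda^n, \Lambda$. So there are $y_1, \dots, y_n \in I$ such that, for every module $P$, the homology $H_*(G,P)$ is that of the complex
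\begin{equation} \label{Complex}
P \xrightarrow{\ q \,\mapsto\, (y_1q, \dots, y_nq)\ } P^n \xrightarrow{\ (q_i) \,\mapsto\, \sum (x_i - 1) q_i\ } P.
\end{equation}
The $y_i$ form a basis of the $n$-dimensional space $I/I^2$. Indeed, they annihilate the finite module $P = \Lambda/(I^2 + \sum \F_p y_i)$, so $H_2(G,P) = P$. By (D1), $G$ acts trivially on $P$, which means that $I = I^2 + \sum \F_p y_i$.

The subgroup $U$ has infinite index by (D2), so it is free on $x_1, \dots, x_m$. Therefore
\begin{equation}
H_1(U,Q) \cong \Big\{ (q_1, \dots, q_m) \in Q^m \ \Big| \ \sum_{i=1}^m (x_i - 1) q_i = 0 \Big\}.
\end{equation}
Appending $n-m$ zeros turns these tuples into cycles of \eqref{Complex} for $P = Q$. It suffices to show that no nonzero cycle of this form is a boundary.

Otherwise there is a nonzero $q \in Q$ with $y_{n-1} q = y_n q = 0$. Its annihilator $J$ is a proper left ideal containing $y_{n-1}$ and $y_n$. These two elements are linearly independent modulo $IJ$, because $IJ \subseteq I^2$. By \eqref{Cyclic}, the submodule $\Lambda q \cong \Lambda/J$ of $Q$ has excess at least $1$, contrary to $e(Q) = 0$.
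\end{proof}

\begin{prop} \label{Finite}
If $U$ and $W$ are finitely generated subgroups of infinite index in $G$, then the set $S$ of Theorem \ref{Main} is finite.
\end{prop}

\begin{proof}
The group $U$ is the intersection of the open subgroups $V$ containing it, so $H_1(U,\F_p) = \varprojlim H_1(V,\F_p)$. The indices of these subgroups are unbounded. By (D2) and \eqref{Three}, we can choose $V$ such that $H_1(U,\F_p)$ injects into $H_1(V,\F_p)$ and $d(V) \geq d(U) + 2$. A minimal generating set of $U$ then extends to one of $V$, so Lemma \ref{Inject} applies to $U$ inside the nonsolvable Demushkin group $V$.

Over $V$, the module $B = \F_p \llb G/W \rrb$ is a finite direct sum of modules $\F_p \llb V/(V \cap gWg^{-1}) \rrb$. Each $V \cap gWg^{-1}$ is finitely generated and has infinite index in $V$, so $B$ is admissible over $V$. By Corollary \ref{Open}, it has an open $V$-submodule $B_0$ whose maximum excess over $V$ is zero. Lemma \ref{Inject} gives
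\begin{equation}
\dim H_1(U,B_0) \leq \dim H_1(V,B_0) < \infty.
\end{equation}
Since $B/B_0$ is finite, $H_1(U,B)$ is finite as well.

Let $T$ be a finite subset of $S$. Applying \eqref{Orbits} to the action of $U$ on $G/W$, we find the $U$-submodule
\begin{equation}
\bigoplus_{g \in T} \F_p \llb U/(U \cap gWg^{-1}) \rrb
\end{equation}
of $B$. As $U$ is free, $H_1(U,-)$ preserves injections. Hence, by \eqref{Shapiro},
\begin{equation}
|T| \leq \sum_{g \in T} d(U \cap gWg^{-1}) \leq \dim H_1(U,B),
\end{equation}
and this bound is independent of $T$.
\end{proof}

\section{Submultiplicativity}

It remains to prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{Submult}]
The module $M$ is admissible, so by Corollary \ref{Open} there is a chain of open submodules
\begin{equation}
M_0 \subseteq M_1 \subseteq \dots \subseteq M_r = M, \qquad e(M_0) = 0, \quad M_i/M_{i-1} \cong \F_p.
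\end{equation}
By Lemma \ref{Bounded}, the $M_i$ are admissible, and the $e(M_i)$ form a nondecreasing sequence of integers. We show by induction on $i$ that
\begin{equation}
e(M_i \cten B) \leq e(M_i) \, e(B).
\end{equation}
The case $i = 0$ is Lemma \ref{Tensor}, so let $i \geq 1$.

If $e(M_i) > e(M_{i-1})$, then Lemma \ref{Subadd} and induction give
\begin{equation}
e(M_i \cten B) \leq e(M_{i-1} \cten B) + e(B) \leq \big( e(M_{i-1}) + 1 \big) e(B) \leq e(M_i) \, e(B).
\end{equation}

If $e(M_i) = e(M_{i-1})$, take an extremal submodule $K$ of $M_{i-1}$. It is also extremal in $M_i$, so $e(M_i/K) = 0$ by Proposition \ref{Key}. Then $e\big((M_i/K) \cten B\big) = 0$ by Lemma \ref{Tensor}, and Lemma \ref{Subadd} and induction give
\begin{equation}
e(M_i \cten B) \leq e(K \cten B) \leq e(M_{i-1} \cten B) \leq e(M_i) \, e(B).
\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
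Write $L_g = U \cap gWg^{-1}$. Suppose first that one of $U,W$ is open. By symmetry we may assume that it is $U$. The double cosets correspond to the orbits of $W$ on the finite set $U \backslash G$, so $S$ is finite. The orbit of $Ug$ has size $m_g = [gWg^{-1} : L_g]$, and Schreier's inequality gives $d(L_g) - 1 \leq m_g (d(W) - 1)$. Thus the left hand side of \eqref{HN} is at most $[G:U](d(W)-1)$. This suffices, since $[G:U] \leq d(U) - 1$ by (D2) and \eqref{Three}.

Now suppose that both indices are infinite. Then $S$ is finite by Proposition \ref{Finite}. For distinct double cosets $g$, the points $(U,gW)$ of $G/U \times G/W$ lie in distinct $G$-orbits, and their stabilizers are the groups $L_g$. By \eqref{Orbits},
\begin{equation}
K = \bigoplus_{g \in S} \F_p \llb G/L_g \rrb
\end{equation}
is a finitely generated submodule of
\begin{equation}
\F_p \llb G/U \times G/W \rrb \cong \F_p \llb G/U \rrb \cten \F_p \llb G/W \rrb.
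\end{equation}
Using \eqref{Shapiro}, Theorem \ref{Submult} and Corollary \ref{Perm}, we conclude that
\begin{equation}
\begin{split}
\sum_{g \in S} \big( d(L_g) - 1 \big) = \delta(K)
&\leq e\big( \F_p \llb G/U \rrb \big) \, e\big( \F_p \llb G/W \rrb \big) \\
&= \big(d(U) - 1\big)\big(d(W) - 1\big),
\end{split}
\end{equation}
which is \eqref{HN}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} Y. Antol\'in, A. Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. 158 (2022), 1850--1877.

\bibitem{F} J. Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, with an appendix by W. Dicks, Mem. Amer. Math. Soc. 233 (2015), no. 1100.

\bibitem{HS} J. A. Hillman, A. Schmidt, \emph{Pro-$p$ groups of positive deficiency}, Bull. Lond. Math. Soc. 40 (2008), 1065--1069.

\bibitem{Hows} A. G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954), 428--434.

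\bibitem{J} A. Jaikin-Zapirain, \emph{Approximation by subgroups of finite index and the Hanna Neumann conjecture}, Duke Math. J. 166 (2017), 1955--1987.

\bibitem{JS} A. Jaikin-Zapirain, M. Shusterman, \emph{The Hanna Neumann conjecture for Demushkin groups}, Adv. Math. 349 (2019), 1--28.

\bibitem{JSo} A. Jaikin-Zapirain, H. Souza, \emph{Sylvester domains and pro-$p$ groups}, arXiv:2402.14130.

\bibitem{Lub} A. Lubotzky, \emph{Combinatorial group theory for pro-$p$ groups}, J. Pure Appl. Algebra 25 (1982), 311--325.

\bibitem{M} I. Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. 175 (2012), 393--414.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{Nh} H. Neumann, \emph{On the intersection of finitely generated free groups}, Publ. Math. Debrecen 4 (1956), 186--189.

\bibitem{Nw} W. D. Neumann, \emph{On intersections of finitely generated subgroups of free groups}, Groups---Canberra 1989, Lecture Notes in Math. 1456, Springer, 1990, 161--170.

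\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{ShZ} M. Shusterman, P. Zalesskii, \emph{Virtual retraction and Howson's theorem in pro-$p$ groups}, Trans. Amer. Math. Soc. 373 (2020), 1501--1527.

\bibitem{So} H. Souza, \emph{Inertia of retracts in Demushkin groups}, arXiv:2111.03060.

\end{thebibliography}

\end{document}
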